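\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Error bounds of all orders for truncated expansion solutions to parabolic PDEs with variable coefficients and non-smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the approximation of a high-dimensional parabolic PDE by a linear combination of PDEs in a few principal components. Reisinger and Wissmann bounded the error of the first and second order expansions for constant coefficients. They conjectured a bound for higher orders and left variable coefficients open. We prove the conjecture, and derive error bounds of every order for possibly degenerate equations whose coefficients depend on space and time. The constants do not depend on the dimension, and the initial data may have kinks or jumps along non-characteristic surfaces. Examples show that the orders are optimal, and that variable correlations can halve the order in the small eigenvalues. For Black--Scholes basket options we obtain a bound which is uniform in the number of assets, even if the sum of the small eigenvalues diverges.
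\end{abstract}

\noindent
{\bf Key words}: high-dimensional PDEs; anchored ANOVA; variable coefficients; Bernstein method; basket options

\section{Introduction}

Expectations of multivariate diffusion processes, such as the prices of derivatives on many assets, solve parabolic PDEs with one space variable for each risk factor. Grid-based methods can handle only a few factors. In many applications, however, the factors are strongly correlated, so that a small number $r$ of principal components carries most of the variance.

The expansion method of Reisinger and Wittum \cite{RWit} makes use of this. It solves the PDE in the first $r$ components and adds corrections, each of which involves at most $m$ of the other $N-r$ components. No equation has dimension above $r+m$, and for fixed $m$ the number of equations is polynomial in $N$. The method has been applied to stochastic volatility models \cite{HKSW}, to the LIBOR market model \cite{RW15}, and to Bermudan and American basket options \cite{HS1,HS2}.

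The expansion is an anchored decomposition in the sense of \cite{KSWW}. Truncation errors of such decompositions have been studied for cubature \cite{GH} and in weighted function spaces \cite{GO,RiWe}. For the present problem, the main task is to estimate the terms of the decomposition from the coefficients and data of the PDE.

The closest earlier work is that of Reisinger and Wissmann \cite{RW}. For the heat equation with diffusion coefficients $\lambda_1\ge\dots\ge\lambda_N\ge0$ and initial condition $g$, their Theorem 5 bounds the error of the first order expansion by
\[
t^2\sum_{r<i<k\le N}\lambda_i\lambda_k\,\|\partial_i^2\partial_k^2 g\|_\infty .
\]
Their Theorem 14 is the analogue for $m=2$, and their Remark 17 conjectures it for all $m$. For non-smooth data they note that $g$ can first be smoothed in the leading directions, an effect studied for ANOVA decompositions in \cite{GKS}.

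Less is known for variable coefficients. The thesis \cite{W} gives a heuristic argument based on the parametrix. Section 7 of \cite{RW} defines the scheme, refers to \cite{RW18} for numerical tests and a sketch of an analysis, and states the derivation of error bounds as an open question. We know of no later answer. The error estimates of \cite{LPP} concern a different method, in which the coefficients are expanded and the dimension is not reduced. The difficulty here is that the operators of the sub-problems do not commute, and that they are degenerate on $\R^N$ even if the original equation is not.

In this article, we
\begin{itemize}
\item prove the conjectured bound for all $m$ (Theorem \ref{thm:heat}), and show that it is the smallest worst-case error of any method using the same sub-problems;
\item derive bounds of optimal order for variable coefficients and all $m$, without ellipticity and with constants independent of $N$ (Theorem \ref{thm:var});
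\item extend these bounds to data with kinks and jumps (Theorem \ref{thm:rough});
\item show that the error for Black--Scholes baskets is controlled by the residual variance per asset, whatever the number of assets (Theorem \ref{thm:basket}).
\end{itemize}

Section \ref{sec:setup} defines the expansion and states the results. Section \ref{sec:bounds} proves the bounds for smooth data, and Section \ref{sec:rough} those for non-smooth data. Section \ref{sec:sharp} gives lower bounds, and Section \ref{sec:concl} lists what remains open. The main derivative estimate is proved in Appendix \ref{app}.

\section{Set-up and main results}\label{sec:setup}

We consider, for $z\in\R^N$ and $0<t\le T$,
\begin{equation}\label{eq:pde}
\frac{\partial u}{\partial t}=\cL u=\sum_{i,j=1}^N a_{ij}(z,t)\,\partial_i\partial_j u+\sum_{i=1}^N b_i(z,t)\,\partial_i u,
\qquad u(\cdot,0)=g,
\end{equation}
where $a=\sigma\sigma^T$ for a matrix $\sigma$ with $N$ rows. We call a function \emph{smooth} if it and all its spatial derivatives are bounded and continuous. Throughout, $\sigma$ and $b$ are smooth. Only finitely many of their derivatives enter the bounds.

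We use the following standard facts about such operators, which need no ellipticity \cite[Sections 3.1 and 3.2]{SV}. For a smooth initial value $f$ at time $s$, there is a unique smooth solution $P_{t,s}f$ for $s\le t\le T$. Its spatial derivatives are bounded in terms of those of $f$, uniformly in $s$ and $t$. It is the integral of $f$ against the transition probability of the associated diffusion, and this integral also defines $P_{t,s}f$ for bounded Borel $f$. The maximum principle holds for smooth subsolutions, and Duhamel's formula holds for smooth solutions with a smooth source term.

Fix $0\le r<N$, and let $\nu_r=\{1,\dots,r\}$ and $J=\{r+1,\dots,N\}$. The next two definitions give the scheme of \cite[Sections 2 and 7]{RW}.

\begin{defi}
For $\nu_r\subseteq\nu\subseteq\{1,\dots,N\}$, let $\sigma^\nu$ and $b^\nu$ be obtained from $\sigma$ and $b$ by setting the rows outside $\nu$ to zero. The corresponding operator is
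\[
\cL^\nu=\sum_{i,j\in\nu}a_{ij}\,\partial_i\partial_j+\sum_{i\in\nu}b_i\,\partial_i .
\]
We denote its solution operator by $P^\nu_{t,s}$, and set $u^\nu(\cdot,t)=P^\nu_{t,0}\,g$.
\end{defi}

The coordinates outside $\nu$ are only parameters, so $u^\nu$ is found at a given point by solving a $|\nu|$-dimensional PDE.

\begin{defi}
For $A\subseteq J\setminus\nu$, let $\Delta^Au^\nu=\sum_{B\subseteq A}(-1)^{|A\setminus B|}u^{\nu\cup B}$. The \emph{truncated expansion of order} $m\ge0$ and its error are
\[
u_{r,m}=\sum_{A\subseteq J,\ |A|\le m}\Delta^Au^{\nu_r},\qquad \hat u_{r,m}=u-u_{r,m}.
\]
\end{defi}

From now on, $A$ always denotes a subset of $J$. We begin with the heat equation,
\begin{equation}\label{eq:heat}
a=\diag(\lambda_1,\dots,\lambda_N),\qquad b=0,\qquad \lambda_1\ge\dots\ge\lambda_N\ge0,
\end{equation}
and write $\lambda^A=\prod_{k\in A}\lambda_k$ and $D^{2A}=\prod_{k\in A}\partial_k^2$.

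\begin{thm}\label{thm:heat}
Assume (\ref{eq:heat}), let $g$ be bounded and continuous, and let $G=u^{\nu_r}(\cdot,t)$. Then, for every $m\ge0$ and with derivatives in the sense of distributions,
\begin{equation}\label{eq:heatbound}
\|\hat u_{r,m}(\cdot,t)\|_\infty\le t^{m+1}\sum_{|A|=m+1}\lambda^A\|D^{2A}G\|_\infty
\le t^{m+1}\sum_{|A|=m+1}\lambda^A\|D^{2A}g\|_\infty .
\end{equation}
\end{thm}
\begin{proof} See Section \ref{sec:heat}. \end{proof}

This contains the conjecture in \cite{RW}. For variable coefficients we need quantities to take the place of the eigenvalues. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, taken over all its entries, and $D^kf$ for the tensor of all spatial derivatives of order $k$. Let
\[
\|f\|_n=\max_{0\le k\le n}\,\sup|D^kf| .
\]
For coefficients, the supremum is over time as well as space. A contraction of one tensor with another has norm at most the product of their norms. Hence $\|f_1f_2\|_n\le2^n\|f_1\|_n\|f_2\|_n$ for any such product, in any dimension.

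\begin{defi}\label{def:ell}
Given $n$, define for distinct $k,l\in J$
\[
\ell_{\{k\}}=\|a_{kk}\|_n+2\,\|(a_{kj})_{j\ne k}\|_n+\|b_k\|_n,\qquad \ell_{\{k,l\}}=2\,\|a_{kl}\|_n .
\]
Let $\Pi(A)$ be the set of partitions of $A$ into blocks of one or two elements, and let $|\pi|$ be the number of blocks of $\pi$. Set $M_\emptyset=1$ and
\[
M_A(t)=\sum_{\pi\in\Pi(A)}t^{|\pi|}\prod_{B\in\pi}\ell_B,\qquad E_m(t)=\sum_{|A|=m+1}M_A(t).
\]
\end{defi}

\begin{ex}
For the first order expansion,
\[
E_1(t)=\sum_{r<k<l\le N}\big(t^2\,\ell_{\{k\}}\ell_{\{l\}}+t\,\ell_{\{k,l\}}\big).
\]
For the heat equation, $E_m(t)=t^{m+1}\sum_{|A|=m+1}\lambda^A$. In general, with $\epsilon_1=\sum_k\ell_{\{k\}}$ and $\epsilon_2=\sum_{k<l}\ell_{\{k,l\}}$,
\begin{equation}\label{eq:Em}
E_m(t)\le\sum_{i+2j=m+1}\frac{(t\epsilon_1)^i}{i!}\,\frac{(t\epsilon_2)^j}{j!}.
\end{equation}
\end{ex}

The next two theorems are our main results.

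\begin{thm}\label{thm:var}
Let $m\ge0$ and $n=2m+2$. Assume that $\|\sigma\|_n,\|b\|_n\le K$ and that $g$ is smooth. Then
\[
\|\hat u_{r,m}(\cdot,t)\|_\infty\le C\,\|g\|_n\,E_m(t),\qquad 0\le t\le T,
\]
where $C$ depends only on $m$, $K$ and $T$.
\end{thm}
\begin{proof} See Section \ref{sec:var}. \end{proof}

\begin{thm}\label{thm:rough}
Let $m\ge0$ and $n=2m+4$. Let
\[
g(z)=h(z)\,\phi(F(z)),
\]
where $h$ is smooth, $F:\R^N\to\R^d$ has a smooth Jacobian $DF$, and $\phi:\R^d\to\R$ is bounded and Borel measurable. Assume that $\|\sigma\|_n,\|b\|_n,\|DF\|_{n+1}\le K$ and that, for some $\mu>0$,
\begin{equation}\label{eq:nonchar}
(DF\,\sigma^\nu)(DF\,\sigma^\nu)^T\ge\mu I_d\quad\text{on }\R^N\times[0,T],\quad\text{for all }\nu\supseteq\nu_r .
\end{equation}
Then
\[
\|\hat u_{r,m}(\cdot,t)\|_\infty\le C\,\|\phi\|_\infty\|h\|_n\,E_m(1),\qquad 0<t\le T,
\]
where $C$ depends only on $m$, $d$, $\mu$, $K$ and $T$.
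\end{thm}
\begin{proof} See Section \ref{sec:roughvar}. \end{proof}

Condition (\ref{eq:nonchar}) says that every sub-problem diffuses across the level sets of $F$. Example \ref{ex:locvol} verifies it for baskets in a local volatility model.

\begin{rem}
By (\ref{eq:Em}), the error is $O(\lambda^{m+1})$ if $\epsilon_1=O(\lambda)$ and $\epsilon_2=O(\lambda^2)$. It is $O(\lambda^{(m+1)/2})$ if only $\epsilon_1=O(\sqrt\lambda)$ and $\epsilon_2=O(\lambda)$. The second case arises when components of variance $O(\lambda)$ are correlated with the leading ones and with each other. Proposition \ref{pro:half} shows that the order can then indeed be halved.
\end{rem}

Since $|\sigma|^2=\mathrm{tr}\,a$, Theorems \ref{thm:var} and \ref{thm:rough} are uniform in $N$ only for models of bounded total variance. For a basket of $N$ comparable assets, both $\lambda_1$ and $\sum_{k>r}\lambda_k$ typically grow like $N$. Our last theorem covers this case in the Black--Scholes model. Let $Q$ be the matrix of eigenvectors of the covariance matrix, so that $Qz$ is the vector of log-prices at maturity. For weights $\omega_i>0$, the logarithm of the basket is
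\begin{equation}\label{eq:basket}
F(z)=\log\sum_{i=1}^N\omega_i\,e^{(Qz)_i}.
\end{equation}

\begin{thm}\label{thm:basket}
Assume (\ref{eq:heat}) and $r\ge1$. Let $g=\phi(F)$, with $F$ from (\ref{eq:basket}) and $\phi$ bounded and Borel measurable. Set
\[
v_{ik}=\sqrt{\lambda_k}\,Q_{ik},\qquad \eta=\max_{1\le i\le N}\sum_{k>r}v_{ik}^2,
\]
and assume $0<\mu\le v_{i1}\le K$ for all $i$, and $\eta\le K^2$. Then, for every $m\ge0$,
\[
\|\hat u_{r,m}(\cdot,t)\|_\infty\le C\,\|\phi\|_\infty\,\eta^{m+1},\qquad 0<t\le T,
\]
where $C$ depends only on $m$, $\mu$, $K$ and $T$.
\end{thm}
\begin{proof} See Section \ref{sec:basket}. \end{proof}

In the proofs, $C$ may change from line to line, but depends only on the quantities named in the statement being proved.

\section{Error bounds for expansions of arbitrary order}\label{sec:bounds}

\subsection{Equations for the expansion error}

The error contains differences of all orders above $m$. We first rewrite it with differences of order $m+1$ only. This is an elementary regrouping of the kind used for the Bonferroni inequalities.

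\begin{lem}\label{lem:rem}
With $\nu(A)=\nu_r\cup\{k:\max A<k\le N\}$,
\[
\hat u_{r,m}=\sum_{|A|=m+1}\Delta^Au^{\nu(A)} .
\]
\end{lem}
\begin{proof}
For $k\notin\nu\cup A$, we have $\Delta^Au^{\nu\cup\{k\}}=\Delta^Au^\nu+\Delta^{A\cup\{k\}}u^\nu$. By iteration,
\begin{equation}\label{eq:moebius}
\Delta^Au^{\nu_r\cup A'}=\sum_{B\subseteq A'}\Delta^{A\cup B}u^{\nu_r}\qquad\text{for }A'\subseteq J\setminus A .
\end{equation}
The case $A=\emptyset$, $A'=J$ shows that $\hat u_{r,m}$ is the sum of the differences of $u^{\nu_r}$ over all subsets of $J$ with more than $m$ elements. Each such subset is uniquely of the form $A\cup B$, where $A$ consists of its $m+1$ smallest elements and $B\subseteq\{k:k>\max A\}$. Now sum over $B$ using (\ref{eq:moebius}).
\end{proof}

As in \cite{RW}, we use inhomogeneous PDEs to estimate the error. We write one for each difference, which gives a recursion over the subsets of $A$.

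\begin{lem}\label{lem:rec}
Let $g$ be smooth and $\emptyset\ne A\subseteq J\setminus\nu$. Then
\begin{equation}\label{eq:rec}
\Delta^Au^\nu(t)=\sum_{B\subseteq A,\ 1\le|B|\le2}\ \int_0^tP^{\nu\cup A}_{t,s}\,\cD_B\,\Delta^{A\setminus B}u^\nu(s)\,ds,
\end{equation}
where, with coefficients taken at time $s$,
\[
\cD_{\{k\}}=a_{kk}\partial_k^2+2\sum_{j\in(\nu\cup A)\setminus\{k\}}a_{kj}\partial_k\partial_j+b_k\partial_k,\qquad
\cD_{\{k,l\}}=2a_{kl}\partial_k\partial_l .
\]
Each $\cD_B$ has the form $\sum\alpha_{ij}\partial_i\partial_j+\sum\zeta_i\partial_i$, with $\alpha$ symmetric and $\|\alpha\|_n+\|\zeta\|_n\le\ell_B$.
\end{lem}
\begin{proof}
Define differences of the family $\cL^\nu$ in the same way as those of $u^\nu$. Then
\[
\Delta^{\{k\}}(\cL^\nu u^\nu)=\cL^{\nu\cup\{k\}}\Delta^{\{k\}}u^\nu+(\Delta^{\{k\}}\cL^\nu)\,u^\nu .
\]
Applying this product rule for each $k\in A$ gives
\[
\frac{\partial}{\partial t}\Delta^Au^\nu=\sum_{B\subseteq A}\big(\Delta^B\cL^{\nu\cup(A\setminus B)}\big)\,\Delta^{A\setminus B}u^\nu .
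\]
The operator in brackets consists of those terms of $\cL^{\nu\cup A}$ whose indices include all elements of $B$. It equals $\cL^{\nu\cup A}$ for $B=\emptyset$, it equals $\cD_B$ for $|B|=1,2$, and it vanishes for $|B|\ge3$. Since $\Delta^Au^\nu(0)=0$, Duhamel's formula gives (\ref{eq:rec}). The last claim follows from Definition \ref{def:ell} and the triangle inequality.
\end{proof}

The polynomials $M_A$ satisfy a matching recursion. Differentiating $t^{|\pi|}$ gives one term for each block of $\pi$, so for $A\neq\emptyset$
\begin{equation}\label{eq:M}
\sum_{B\subseteq A,\ 1\le|B|\le2}\ell_B\,M_{A\setminus B}(t)=M_A'(t),\qquad M_A(0)=0,\qquad M_A'(1)\le|A|\,M_A(1).
\end{equation}

\subsection{Error bounds for constant coefficients}\label{sec:heat}

Let $X_k=\sqrt{\lambda_k}\,\partial_k$ and $S_k(\tau)f(z)=\E f(z+\sqrt{2\tau\lambda_k}\,\xi e_k)$, where $\xi$ is standard normal and $e_k$ is the $k$-th unit vector. Write $S_k=S_k(t)$. The operators $S_k(\tau)$ commute, preserve positivity and constants, and $u^\nu(t)=\prod_{k\in\nu}S_k\,g$. On smooth functions,
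\begin{equation}\label{eq:Sk}
S_k-I=\int_0^tS_k(\tau)X_k^2\,d\tau .
\end{equation}

\begin{proof}[Proof (of Theorem \ref{thm:heat}).]
We have
\[
\Delta^Au^{\nu(A)}(t)=\prod_{k>\max A}S_k\ \prod_{k\in A}(S_k-I)\,G .
\]
If $G$ is smooth, (\ref{eq:Sk}) bounds this by $t^{|A|}\lambda^A\|D^{2A}G\|_\infty$. Otherwise we apply the bound to mollifications of $G$. These converge boundedly and pointwise to $G$, and mollification does not increase $\|D^{2A}G\|_\infty$. Lemma \ref{lem:rem} now gives the first inequality. The second holds because $G$ is the convolution of $g$ with a probability measure.
\end{proof}

\subsection{Error bounds for variable coefficients}\label{sec:var}

\begin{lem}\label{lem:stab}
Let $n\ge1$ and $\|\sigma\|_n,\|b\|_n\le K$. There is $C=C(n,K,T)$ such that
$\|P^\nu_{t,s}f\|_q\le C\|f\|_q$ for all $\nu$, all smooth $f$, $0\le q\le n$ and $0\le s\le t\le T$.
\end{lem}
\begin{proof} See Appendix \ref{app}. \end{proof}

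This is Oleinik's classical estimate (see \cite[Section 3.2]{SV}), in a form where the constant is independent of the dimension.

\begin{proof}[Proof (of Theorem \ref{thm:var}).]
For $|A|\le m+1$, let $q_A=2m+2-2|A|$. We show by induction on $|A|$ that
\begin{equation}\label{eq:ind}
\|\Delta^Au^\nu(t)\|_{q_A}\le C\,\|g\|_n\,M_A(t)
\end{equation}
for all $t\le T$ and all $\nu\supseteq\nu_r$ disjoint from $A$. For $A=\emptyset$, this is Lemma \ref{lem:stab}. For $A\neq\emptyset$ and $B$ as in (\ref{eq:rec}), we have $\|\cD_Bf\|_{q_A}\le C\ell_B\|f\|_{q_A+2}$ and $q_A+2\le q_{A\setminus B}$. Lemmas \ref{lem:rec} and \ref{lem:stab}, the induction hypothesis and (\ref{eq:M}) therefore give
\[
\|\Delta^Au^\nu(t)\|_{q_A}\le C\|g\|_n\int_0^t\sum_B\ell_BM_{A\setminus B}(s)\,ds=C\|g\|_nM_A(t).
\]
The induction has $m+1$ steps, so $C$ depends only on $m$, $K$ and $T$. Inserting (\ref{eq:ind}) in Lemma \ref{lem:rem} completes the proof.
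\end{proof}

\section{Regularity and non-smooth data}\label{sec:rough}

It suffices to prove Theorems \ref{thm:rough} and \ref{thm:basket} for $\phi\in C_c^\infty$. Indeed, for fixed $(z,t)$, the map $\phi\mapsto\hat u_{r,m}(z,t)$ is integration against a finite signed Borel measure. A bound by $c\|\phi\|_\infty$ on $C_c^\infty$ shows that this measure has total variation at most $c$, and so extends to all bounded Borel $\phi$. We assume $\phi\in C_c^\infty$ in both proofs, so that $g$ is smooth.

\subsection{The variable coefficient case}\label{sec:roughvar}

It is well known from Malliavin calculus that a non-degenerate function of a degenerate diffusion has a smooth density; see \cite{KS}. We need estimates of this type which can be iterated through (\ref{eq:rec}) and are independent of $N$. We obtain them from the maximum principle, after making the argument of $\phi$ an additional variable $y\in\R^d$.

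For an operator $\cD=\sum\alpha_{ij}\partial_i\partial_j+\sum\zeta_i\partial_i$ in $z$, with $\alpha$ symmetric, define its \emph{lift} to functions $f(y,z)$ by
\begin{equation}\label{eq:lift}
\tilde\cD f=\cD f+\sum_{i=1}^d\partial_{y_i}\Big(2\,\nabla F_i^T\alpha\,\nabla_zf+(\cD F_i)\,f\Big)
+\sum_{i,j=1}^d\partial_{y_i}\partial_{y_j}\Big((\nabla F_i^T\alpha\,\nabla F_j)\,f\Big).
\end{equation}
By the chain rule, $\cD[f(F(z),z)]=(\tilde\cD f)(F(z),z)$. The lift $\tilde\cL^\nu$ is an operator of the type (\ref{eq:pde}) on $\R^{d+N}$, with the smooth coefficients
\begin{equation}\label{eq:liftcoef}
\tilde\sigma=\begin{pmatrix}DF\,\sigma^\nu\\ \sigma^\nu\end{pmatrix},\qquad
\tilde b=\begin{pmatrix}\cL^\nu F\\ b^\nu\end{pmatrix}.
\end{equation}
They do not depend on $y$. By uniqueness, the solution operator $\tilde P^\nu_{t,s}$ therefore commutes with derivatives in $y$. Again by uniqueness,
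\begin{equation}\label{eq:U}
u^\nu(z,t)=U^\nu(F(z),z,t),\qquad\text{where }U^\nu(t)=\tilde P^\nu_{t,0}\big[\phi(y)h(z)\big].
\end{equation}
The lift is linear in $(\alpha,\zeta)$. Hence the proof of Lemma \ref{lem:rec} shows that (\ref{eq:rec}) holds with $U$, $\tilde P$, $\tilde\cD_B$ in place of $u$, $P$, $\cD_B$.

We measure regularity in $y$ on the scale $\sqrt\tau$, by the norms
\[
\|f\|_{q,\tau}=\max_{j+k\le q}\ \tau^{j/2}\sup|D_y^jD_z^kf| .
\]
They are non-decreasing in $q$ and $\tau$. For a multi-index $\iota$, they satisfy
\begin{equation}\label{eq:dy}
\|\partial_y^\iota f\|_{q,\tau}\le\tau^{-|\iota|/2}\|f\|_{q+|\iota|,\tau}.
\end{equation}

\begin{lem}\label{lem:bern}
Under the assumptions of Theorem \ref{thm:rough}, for all $\nu\supseteq\nu_r$, smooth $f$, $0\le q\le n$, $\delta>0$ and $0\le s\le t\le T$,
\[
\|\tilde P^\nu_{t,s}f\|_{q,\delta+t-s}\le C\Big(\frac{\delta+t-s}{\delta}\Big)^{1/2}\|f\|_{q,\delta}.
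\]
\end{lem}
\begin{proof} See Appendix \ref{app}. \end{proof}

The right-hand side blows up as $\delta\to0$, but the singularity is integrable, and this is all we need.

\begin{proof}[Proof (of Theorem \ref{thm:rough}).]
Let $H=\|\phi\|_\infty\|h\|_n$ and $q_A=2m+2-2|A|$. We show by induction on $|A|\le m+1$ that
\begin{equation}\label{eq:ind2}
\|\Delta^AU^\nu(t)\|_{q_A,t}\le C\,H\,M_A(1)
\end{equation}
for all $0<t\le T$ and all $\nu\supseteq\nu_r$ disjoint from $A$. The theorem then follows from (\ref{eq:U}) and Lemma \ref{lem:rem}.

First let $A=\emptyset$, so that $q_A=n-2$. Let $\phi_\delta$ solve the heat equation $\partial_\delta\phi_\delta=\sum_i\partial_{y_i}^2\phi_\delta$ with $\phi_0=\phi$, and set $f_\delta(y,z)=\phi_\delta(y)h(z)$. Differentiating the heat kernel gives $|D^j\phi_\delta|\le C\delta^{-j/2}\|\phi\|_\infty$ for $j\le n$, and so $\|f_\delta\|_{n,\delta}\le CH$. Since $f_0=f_t-\int_0^t\sum_i\partial_{y_i}^2f_\delta\,d\delta$,
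\[
U^\nu(t)=\tilde P^\nu_{t,0}f_t-\int_0^t\sum_{i=1}^d\partial_{y_i}^2\tilde P^\nu_{t,0}f_\delta\,d\delta .
\]
By (\ref{eq:dy}), the monotonicity of the norms and Lemma \ref{lem:bern},
\begin{align*}
\|U^\nu(t)\|_{n-2,t}
&\le\|\tilde P^\nu_{t,0}f_t\|_{n,2t}+\frac dt\int_0^t\|\tilde P^\nu_{t,0}f_\delta\|_{n,t+\delta}\,d\delta\\
&\le CH+\frac{CH}{t}\int_0^t\Big(\frac{2t}{\delta}\Big)^{1/2}d\delta\ \le\ CH .
\end{align*}

Now let $A\ne\emptyset$. Fix $B$ as in (\ref{eq:rec}) and $0<s\le t$, and put $W=\Delta^{A\setminus B}U^\nu(s)$. By (\ref{eq:lift}),
\[
\tilde\cD_BW=\sum_{|\iota|\le2}\partial_y^\iota W_\iota ,
\]
where $W_\iota$ is obtained from $W$ by a differential operator in $z$ of order at most $2-|\iota|$. The coefficients of this operator do not depend on $y$, and their norms $\|\cdot\|_n$ are at most $C\ell_B$. As $q_A+2\le q_{A\setminus B}$, the induction hypothesis gives
\[
\|W_\iota\|_{q_A+|\iota|,s}\le C\ell_B\|W\|_{q_A+2,s}\le CH\,\ell_BM_{A\setminus B}(1).
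\]
We move $\partial_y^\iota$ in front of the solution operator, and then use (\ref{eq:dy}) and Lemma \ref{lem:bern} with $\delta=s$:
\[
\|\tilde P^{\nu\cup A}_{t,s}\tilde\cD_BW\|_{q_A,t}
\le\sum_{|\iota|\le2}t^{-|\iota|/2}\,\|\tilde P^{\nu\cup A}_{t,s}W_\iota\|_{q_A+|\iota|,t}
\le\frac{CH}{t}\Big(\frac ts\Big)^{1/2}\ell_BM_{A\setminus B}(1).
\]
Here we used $t^{-|\iota|/2}\le C/t$ for $t\le T$. Finally, $\int_0^tt^{-1}(t/s)^{1/2}\,ds=2$. The lifted form of (\ref{eq:rec}), together with (\ref{eq:M}), now gives (\ref{eq:ind2}).
\end{proof}

\begin{ex}[Local volatility]\label{ex:locvol}
Consider a fixed number $N$ of assets with constant correlations $\rho_{ij}$ and volatilities $\varsigma_i(1+\vartheta\psi_i)$. Here $\psi_i$ is a smooth function of the log-prices and time, $|\psi_i|\le1$, and $\vartheta\ge0$. Diagonalise $(\frac12\varsigma_i\varsigma_j\rho_{ij})_{ij}=Q\Lambda Q^T$, and assume $q_*=\min_iQ_{i1}>0$. In the coordinates which turn the case $\vartheta=0$ into the heat equation,
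\[
\sigma=(I+\vartheta R)\Lambda^{1/2},\qquad R=Q^T\diag(\psi_i)\,Q,\qquad \|b\|_n=O(\vartheta).
\]
For $k\ne l$, this gives $a_{kl}=\vartheta(\lambda_k+\lambda_l)R_{kl}+\vartheta^2(R\Lambda R)_{kl}$. Hence $\epsilon_1=O(\lambda_{r+1}+\vartheta)$ and $\epsilon_2=O(\lambda_{r+1}\vartheta+\vartheta^2)$.

For the basket (\ref{eq:basket}), $\nabla F$ is smooth and is a convex combination of the rows of $Q$. So $|\nabla F|\le1$ and $\partial_1F\ge q_*$. If $r\ge1$, the first entry of $DF\,\sigma^\nu$ is at least $\sqrt{\lambda_1}(q_*-\vartheta)$. Thus (\ref{eq:nonchar}) holds with $\mu=\lambda_1q_*^2/4$ whenever $\vartheta\le q_*/2$. For basket puts and digital options, Theorem \ref{thm:rough} yields
\[
\sup_{0<t\le T}\|\hat u_{r,m}(\cdot,t)\|_\infty=O\big((\lambda_{r+1}+\vartheta)^{m+1}\big),
\]
uniformly as long as $\lambda_1$, $1/\lambda_1$ and $1/q_*$ remain bounded.
\end{ex}

\subsection{Large baskets}\label{sec:basket}

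Here we smooth $g$ by integration in $z_1$, following \cite{GKS,RW}. To remove the dependence on $N$, we bound each difference pointwise and sum over $A$ before taking a supremum.

\begin{proof}[Proof (of Theorem \ref{thm:basket}).]
We use the notation of Section \ref{sec:heat} and let $n=2m+2$. The numbers $p_i(z)=\omega_ie^{(Qz)_i-F(z)}$ form a probability vector. For $c\in\R^N$, write $\langle c\rangle=\sum_ip_i(z)c_i$, and let $v_k=(v_{ik})_i$. With products of vectors taken entry by entry,
\begin{equation}\label{eq:rules}
X_kF=\langle v_k\rangle,\qquad X_k\langle c\rangle=\langle c\,v_k\rangle-\langle c\rangle\langle v_k\rangle .
\end{equation}
For $|A|=m+1$, list each element of $A$ twice, as $k_1=k_2<\dots<k_{n-1}=k_n$. For a partition $\varpi$ of $\{1,\dots,n\}$ into blocks of any size, set
\[
Y_\varpi=\prod_{B\in\varpi}\Big\langle\prod_{j\in B}v_{k_j}\Big\rangle .
\]
Let $\bar Y_\varpi$ be the same expression with each $v_{ik}$ replaced by $|v_{ik}|$, and let $\Psi_A=\sum_\varpi\bar Y_\varpi$.

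\emph{Step 1: properties of $\Psi_A$.} We can write $\bar Y_\varpi=\E\prod_{j=1}^n|v_{i_jk_j}|$. Here the random indices $i_j$ have law $p(z)$, are equal within each block of $\varpi$, and are independent between blocks. Their joint law does not depend on $A$. By the Cauchy--Schwarz inequality, $\sum_{k\in J}|v_{ik}v_{i'k}|\le\eta$ for all $i,i'$. Extending the sum over $A$ to all $(k_2,k_4,\dots,k_n)\in J^{m+1}$, we obtain
\begin{equation}\label{eq:sumPsi}
\sum_{|A|=m+1}\Psi_A(z)\le C\eta^{m+1}\qquad\text{for all }z .
\end{equation}
For $k\in\{1\}\cup J$ we have $|v_{ik}|\le K$. A shift of $z$ by $x\sqrt{\lambda_k}\,e_k$ therefore multiplies each $p_i$ by a factor between $e^{-2K|x|}$ and $e^{2K|x|}$. Hence
\begin{equation}\label{eq:shift}
e^{-2nK|x|}\,\Psi_A(z)\le\Psi_A(z+x\sqrt{\lambda_k}\,e_k)\le e^{2nK|x|}\,\Psi_A(z),
\end{equation}
and consequently
\begin{equation}\label{eq:comp}
C^{-1}\Psi_A\le S_k(\tau)\Psi_A\le C\Psi_A\qquad\text{for }0\le\tau\le T .
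\end{equation}

\emph{Step 2: a single difference.} By (\ref{eq:rules}), $X_{k_1}\cdots X_{k_n}g$ is a linear combination of the terms $\phi^{(j)}(F)\,Y_\varpi$, $j\le n$, with coefficients that depend only on $m$. Restrict these terms to the line $x\mapsto z+x\sqrt{\lambda_1}\,e_1$, on which $d/dx=X_1$. There, $dF/dx=\langle v_1\rangle\ge\mu$. Repeated use of (\ref{eq:rules}) gives $|X_1^i\langle c\rangle|\le C\sum_lp_l|c_l|$ for $i\le n$, and thus
\[
|X_1^i\langle v_1\rangle|\le C,\qquad |X_1^iY_\varpi|\le C\bar Y_\varpi .
\]
Let $\varphi_t$ be the centred normal density of variance $2t$, and let $\mathcal Tf=-\frac{d}{dx}(f/\langle v_1\rangle)$. Integrating by parts $j$ times,
\[
S_1\big[\phi^{(j)}(F)Y_\varpi\big](z)=\int_\R\phi^{(j)}(F)\,Y_\varpi\,\varphi_t\,dx=\int_\R\phi(F)\,\mathcal T^j(Y_\varpi\varphi_t)\,dx .
\]
By (\ref{eq:shift}), the modulus of the last integral is at most
\[
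C\|\phi\|_\infty\Psi_A(z)\sum_{i=0}^n\int_\R|\varphi_t^{(i)}(x)|\,e^{2nK|x|}\,dx\le C\,t^{-(m+1)}\|\phi\|_\infty\Psi_A(z).
\]
The same bound follows for $X_{k_1}\cdots X_{k_n}S_1g$. Let $G_A=\prod_{k\in A}(S_k-I)\,S_1g$. From (\ref{eq:Sk}) and (\ref{eq:comp}), we conclude that
\begin{equation}\label{eq:GA}
|G_A|\le C\|\phi\|_\infty\Psi_A .
\end{equation}

\emph{Step 3: summation.} For $0\le s\le1$ and $A'\subseteq J$, let $T_s^{A'}=\prod_{k\in A'}\big(I+s(S_k-I)\big)$. These operators preserve positivity and constants. The polynomial $s\mapsto S_1\cdots S_rT_s^Jg$ equals $u(t)$ at $s=1$. Its Taylor polynomial of degree $m$ about $0$ equals $u_{r,m}(t)$ at $s=1$. Taylor's formula gives
\[
\hat u_{r,m}(t)=(m+1)\,S_2\cdots S_r\int_0^1(1-s)^m\sum_{|A|=m+1}T_s^{J\setminus A}G_A\,ds .
\]
The lower bound in (\ref{eq:comp}), used $m+1$ times, shows that $\Psi_A\le C\,T_s^A\Psi_A$. With (\ref{eq:GA}) and (\ref{eq:sumPsi}), it follows that
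\[
\sum_{|A|=m+1}\big|T_s^{J\setminus A}G_A\big|\le C\|\phi\|_\infty\,T_s^J\sum_{|A|=m+1}\Psi_A\le C\|\phi\|_\infty\,\eta^{m+1}. \qedhere
\]
\end{proof}

\begin{ex}[Equal correlations]
The test model of \cite[Section 6]{RW} has a common volatility $\varsigma$ and a common correlation $\gamma$. For $r=1$ and $0<\gamma_0\le\gamma<1$,
\[
v_{i1}^2=\frac{\varsigma^2}{2}\Big(\gamma+\frac{1-\gamma}{N}\Big),\qquad
\eta=\frac{\varsigma^2}{2}(1-\gamma)\Big(1-\frac1N\Big).
\]
Theorem \ref{thm:basket} bounds the error by $C(m,T,\varsigma,\gamma_0)\,\|\phi\|_\infty(1-\gamma)^{m+1}$. This holds for all $N$, all positive weights and every choice of the eigenvectors after the first. By comparison, $\sum_{|A|=m+1}\lambda^A$ grows like $N^{m+1}$.
\end{ex}

\section{Sharpness of the bounds}\label{sec:sharp}

The bound (\ref{eq:heatbound}) is asymptotically attained by the truncated expansion \cite[Section 4.3]{RW}. We give lower bounds which apply to all methods based on the same sub-problems.

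Call a \emph{rule of order $m$} any map, linear or not, which estimates $u(0,t)$ from the values $u^\nu(0,s)$ with $|\nu\cap J|\le m$ and $s\le T$. These values depend only on the restrictions of $g$ to the subspaces $\{z:z_k=0\text{ for }k\notin\nu\}$. Suppose that
\begin{equation}\label{eq:fool}
g(z)=0\quad\text{whenever at most $m$ of the coordinates $z_k$, $k\in J$, are non-zero.}
\end{equation}
Then $\hat u_{r,m}(0,t)=u(0,t)$. Moreover, any rule of order $m$ gives the same answer for $g$ and $-g$, so its error is at least $|u(0,t)|$ for one of them. This is the usual fooling function argument of information-based complexity.

\subsection{Constant coefficients}

\begin{pro}
Assume (\ref{eq:heat}), fix $t$, and let $c_A\ge0$ be given for $|A|=m+1$. Over all smooth $g$ with $\|D^{2A}g\|_\infty\le c_A$, the smallest worst-case error of a rule of order $m$ is exactly $t^{m+1}\sum_A\lambda^Ac_A$. It is attained by $u_{r,m}$.
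\end{pro}
\begin{proof}
Theorem \ref{thm:heat} gives the upper bound. The function
\[
g(z)=\sum_{|A|=m+1}c_A\prod_{k\in A}\frac{1-\cos(\varepsilon z_k)}{\varepsilon^2}
\]
satisfies (\ref{eq:fool}), and $D^{2A}g=c_A\prod_{k\in A}\cos(\varepsilon z_k)$. As $\varepsilon\to0$,
\[
u(0,t)=\sum_{|A|=m+1}c_A\prod_{k\in A}\frac{1-e^{-\varepsilon^2\lambda_kt}}{\varepsilon^2}\ \longrightarrow\ t^{m+1}\sum_{|A|=m+1}\lambda^Ac_A . \qedhere
\]
\end{proof}

\begin{ex}[Every term of $E_m$ is needed]
Let $|J|=m+1$ and $\pi\in\Pi(J)$. Take $b=0$ and $a_{kl}=\theta_B>0$ for $k,l\in B\in\pi$, including $k=l$. Let all other entries of $a$ with an index in $J$ be zero. Let $g$ be the product of $1-\cos z_k$ over the blocks $\{k\}$, and of $\sin z_k\sin z_l$ over the blocks $\{k,l\}$. Then (\ref{eq:fool}) holds, and
\[
u(0,t)=\prod_{|B|=1}(1-e^{-t\theta_B})\prod_{|B|=2}\frac{1-e^{-4t\theta_B}}{2},\qquad
E_m(t)=\prod_{|B|=1}t\theta_B\prod_{|B|=2}(2t\theta_B+9t^2\theta_B^2),
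\]
with products over $B\in\pi$. As $t\max_B\theta_B\to0$, both are asymptotic to $t^{|\pi|}\prod_{B\in\pi}\ell_B$.
\end{ex}

\begin{ex}[Non-smooth data]
Take (\ref{eq:heat}) with $r=1$, $N=m+2$, $\lambda_1=1$ and $\lambda_N>0$. Let $h=1$, $F=z_1+\dots+z_N$ and $\phi(y)=\cos(\omega y)$. Then
\[
|\hat u_{1,m}(0,t)|=e^{-\omega^2t}\prod_{k=2}^N(1-e^{-\omega^2\lambda_kt}).
\]
The choice $\omega=t^{-1/2}$ shows that no positive power of $t$ can be added to the bound in Theorem \ref{thm:rough}. If $z_1$ is removed from $F$, the factor $e^{-\omega^2t}$ disappears. The error then tends to $1$ as $\omega\to\infty$, however small $\lambda_2$ is. Condition (\ref{eq:nonchar}) therefore cannot be dropped.
\end{ex}

\subsection{Variable coefficients}

One might expect the order $\lambda_{r+1}^{m+1}$ of Theorem \ref{thm:heat} to persist when $a$ is diagonal at the point of interest and its trailing eigenvalues are small everywhere. This is false.

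\begin{pro}\label{pro:half}
Let $m\ge1$, $r=1$, $N=m+2$ and $0<\lambda\le1$. Let $b=0$, and let $\sigma$ have the columns
\[
e_1+\sqrt\lambda\,\sin(z_1)\sum_{k=2}^Ne_k,\qquad \sqrt\lambda\,e_2,\ \dots,\ \sqrt\lambda\,e_N .
\]
Then $a(0)=\diag(1,\lambda,\dots,\lambda)$, and at every point all eigenvalues of $a$ except the largest are at most $\lambda$. For $g=\prod_{k=2}^N\sin z_k$ and every sufficiently small $t>0$,
\[
\lim_{\lambda\to0}\lambda^{-(m+1)/2}\,\hat u_{1,m}(0,t)>0 .
\]
Every rule of order $m$ has an error of at least $|\hat u_{1,m}(0,t)|$ for $g$ or for $-g$.
\end{pro}
\begin{proof}
The matrix $a$ is $\diag(0,\lambda,\dots,\lambda)$ plus a positive semidefinite matrix of rank one. The claim on the eigenvalues follows by interlacing. Since $g$ satisfies (\ref{eq:fool}), it remains to compute $u(0,t)$.

With independent Brownian motions $W_k$, the diffusion started at $0$ has the components $Z_1=\sqrt2\,W_1$ and
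\[
Z_k(t)=\sqrt{2\lambda}\,\big(\mathcal I_t+W_k(t)\big)\quad(k\ge2),\qquad \mathcal I_t=\int_0^t\sin(\sqrt2\,W_1)\,dW_1 .
\]
By dominated convergence and independence, as $\lambda\to0$,
\[
(2\lambda)^{-(m+1)/2}\,u(0,t)\ \longrightarrow\ \E\prod_{k=2}^N\big(\mathcal I_t+W_k(t)\big)=\E\,\mathcal I_t^{\,m+1}.
\]
By Brownian scaling, $\mathcal I_t/t$ has the law of $\int_0^1t^{-1/2}\sin(\sqrt{2t}\,W_1)\,dW_1$. By the Burkholder--Davis--Gundy inequality, this integral converges in every $L^q$, $q<\infty$, to $(W_1(1)^2-1)/\sqrt2$ as $t\to0$. The limit has mean zero, and all its higher cumulants are positive. Its moments of order at least two are therefore positive. Hence $\E\,\mathcal I_t^{\,m+1}>0$ for small $t$.
\end{proof}

In this example $\epsilon_1=O(\sqrt\lambda)$ and $\epsilon_2=O(\lambda)$. Theorem \ref{thm:var} gives $O(\lambda^{(m+1)/2})$, which is the exact order.

\section{Conclusion and outlook}\label{sec:concl}

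We have proved the bound conjectured in \cite{RW}, and answered the question on variable coefficients raised there. The error depends on the size of the trailing rows of the coefficients, including the off-diagonal entries, and the eigenvalues alone do not determine its order. Kinks and jumps along non-characteristic surfaces do not change the order in the coefficients. For Black--Scholes baskets with positive weights, the bound is uniform in the number of assets.

Some questions remain. We have not tracked the growth of the constants with $m$ in Theorems \ref{thm:var}, \ref{thm:rough} and \ref{thm:basket}, nor tested the bounds numerically. Baskets with weights of both signs need not satisfy (\ref{eq:nonchar}), and would require a local version of Lemma \ref{lem:bern}. Unbounded or non-smooth coefficients, as in the Heston model, are not covered. Neither are the early exercise problems of \cite{HS1,HS2}, where the exercise boundary differs between the sub-problems.

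\appendix
\section{Proofs of lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:bern}}

We use Bernstein's method, which applies the maximum principle to a weighted sum of squared derivatives. Time weights are standard for non-degenerate equations (see \cite{AL}), and the absorption of the leading commutator in the degenerate case goes back to Oleinik (see \cite[Section 3.2]{SV}). Here only the $y$-derivatives carry time weights. The $z$-derivatives carry a small constant weight, which keeps the singularity in $\delta$ integrable.

Fix $\nu$, and write $\tilde\cL=\tilde\cL^\nu$ and $\tilde a=\tilde\sigma\tilde\sigma^T$. By (\ref{eq:liftcoef}), the norms $\|\tilde\sigma\|_n$, $\|\tilde a\|_n$ and $\|\tilde b\|_n$ are bounded in terms of $n$ and $K$. Let $V=\tilde P^\nu_{t,s}f$, let $\tilde D=(D_y,D_z)$, and set
\[
V_{jk}=D_y^jD_z^kV,\qquad \Gamma_{jk}=|\tilde\sigma^T\tilde DV_{jk}|,\qquad R_{jk}=(\partial_t-\tilde\cL)V_{jk},
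\]
where $\tilde\sigma^T$ acts on the index created by $\tilde D$. Then
\begin{equation}\label{eq:square}
(\partial_t-\tilde\cL)|V_{jk}|^2\le-2\Gamma_{jk}^2+2|V_{jk}|\,|R_{jk}| .
\end{equation}

\emph{The commutators.} The coefficients do not depend on $y$, so $R_{j0}=0$. For $k\ge1$, the Leibniz rule writes $R_{jk}$ as a sum of at most $2^{k+1}$ tensors. In each, $l\ge1$ of the $z$-derivatives fall on $\tilde a$ or on $\tilde b$. There are three cases.
\begin{itemize}
\item If one derivative falls on $\tilde a$, we use $\partial\tilde a=(\partial\tilde\sigma)\tilde\sigma^T+\tilde\sigma(\partial\tilde\sigma)^T$. The term is bounded by $C|\tilde\sigma^T\tilde D(\tilde DV_{j,k-1})|\le C(\Gamma_{j+1,k-1}+\Gamma_{jk})$.
\item If $l\ge2$ derivatives fall on $\tilde a$, the term is bounded by $C(|V_{j+2,k-l}|+|V_{j+1,k-l+1}|+|V_{j,k-l+2}|)$.
\item If $l\ge1$ derivatives fall on $\tilde b$, the term is bounded by $C(|V_{j+1,k-l}|+|V_{j,k-l+1}|)$.
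\end{itemize}
Hence, with $C_1$ depending only on $n$ and $K$,
\begin{equation}\label{eq:comm}
|R_{jk}|\le C_1\Big(\Gamma_{jk}+\Gamma_{j+1,k-1}+\sum_{i=0}^2\ \sum_{0\le k'\le k-i}|V_{j+i,k'}|\Big).
\end{equation}
Every pair of indices on the right has sum at most $j+k$.

\emph{The Bernstein function.} Let $\tau=\delta+t-s$ and $\theta=\mu/(2n)$, and let $\kappa\in(0,1]$ be a constant to be chosen. Define
\[
c_{jk}=(\theta\tau)^{j/2}\kappa^k,\qquad
\Phi=\sum_{j+k\le q}c_{jk}^2|V_{jk}|^2,\qquad
\Theta=\sum_{j+k\le q}c_{jk}^2\Gamma_{jk}^2 .
\]
By (\ref{eq:square}),
\begin{equation}\label{eq:Phi}
(\partial_t-\tilde\cL)\Phi\le-2\Theta+\frac1\tau\sum_{j+k\le q}j\,c_{jk}^2|V_{jk}|^2+2\sum_{j+k\le q}c_{jk}^2|V_{jk}|\,|R_{jk}| .
\end{equation}

For the first sum, let $j\ge1$. By (\ref{eq:liftcoef}),
\[
\tilde\sigma^T\tilde DV_{j-1,k}=(DF\,\sigma^\nu)^TD_yV_{j-1,k}+(\sigma^\nu)^TD_zV_{j-1,k}.
\]
Condition (\ref{eq:nonchar}) therefore gives
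\[
\mu|V_{jk}|^2\le2\,\Gamma_{j-1,k}^2+2K^2|V_{j-1,k+1}|^2 .
\]
Since $c_{jk}^2/\tau=\theta c_{j-1,k}^2=\theta\kappa^{-2}c_{j-1,k+1}^2$ and $2j\theta/\mu\le1$, we obtain
\begin{equation}\label{eq:first}
\frac1\tau\sum_{j+k\le q}j\,c_{jk}^2|V_{jk}|^2\le\Theta+K^2\kappa^{-2}\,\Phi .
\end{equation}

For the second sum, let $x=\kappa/\sqrt{\theta\tau}$. As $\kappa\le1$, we have $c_{jk}\le x^ic_{j+i,k'}$ whenever $k'\le k-i$. So (\ref{eq:comm}) gives
\[
c_{jk}|R_{jk}|\le C_2\big((1+x)\sqrt\Theta+(1+x)^2\sqrt\Phi\,\big).
\]
Using $c_{jk}|V_{jk}|\le\sqrt\Phi$ and Young's inequality,
\begin{equation}\label{eq:second}
2\sum_{j+k\le q}c_{jk}^2|V_{jk}|\,|R_{jk}|\le\Theta+C_3\Big(1+\frac{\kappa^2}{\theta\tau}\Big)\Phi .
\end{equation}
The constants $C_2$ and $C_3$ depend only on $n$ and $K$, and in particular not on $\kappa$.

Now choose $\kappa^2=\min(1,\theta/C_3)$. Inserting (\ref{eq:first}) and (\ref{eq:second}) in (\ref{eq:Phi}) gives
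\[
(\partial_t-\tilde\cL)\Phi\le\Big(\frac1\tau+C_4\Big)\Phi,\qquad C_4=C_3+K^2\kappa^{-2}.
\]
Thus $e^{-C_4(t-s)}\Phi/\tau$ is a smooth subsolution on $[s,T]$. By the maximum principle,
\[
\sup\Phi(\cdot,t)\le e^{C_4T}\,\frac\tau\delta\,\sup\Phi(\cdot,s).
\]
Finally, $\sup\sqrt{\Phi(\cdot,t)}$ and $\|V(t)\|_{q,\tau}$ agree up to factors depending only on $n$, $\theta$ and $\kappa$. Taking square roots proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:stab}}

Repeat the preceding proof without the variable $y$, with $\tilde\sigma=\sigma^\nu$, $\tilde b=b^\nu$ and $\Phi=\sum_{k\le q}|D^kV|^2$. Only $j=0$ occurs. The first sum in (\ref{eq:Phi}) is absent, so (\ref{eq:nonchar}) is not needed. The terms with $j+1$ and $j+2$ in (\ref{eq:comm}) are absent too, so the right-hand side of (\ref{eq:second}) becomes $\Theta+C_3\Phi$. Hence $(\partial_t-\cL^\nu)\Phi\le C_3\Phi$, and the maximum principle gives $\sup\Phi(\cdot,t)\le e^{C_3T}\sup\Phi(\cdot,s)$. \qed

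\end{document}
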